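\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\nacc}{nacc}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\gu}{\mathfrak u}
\newcommand{\cP}{\mathscr P}
\newcommand{\cY}{\mathscr Y}
\newcommand{\dt}{\rightsquigarrow}

\begin{document}

\title{PCF: A short proof that smooth closed generators exist}
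\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's theorem that every set $\ga$ of regular
cardinals with $|\ga|<\min(\ga)$ has a smooth closed generating sequence.
\end{abstract}

\maketitle

\section{Basic pcf}

The main theorem of Shelah's \cite{E69} (Claim 2.1 there, revising
\cite[6.7]{430}) says that pcf generators can be chosen both smooth and
closed, with no assumption on cardinal arithmetic. In \S2 we prove it from
the basic facts in \ref{basic} alone; the proof is compared with earlier ones
in \ref{compare}. In \S3, which is not needed for this, the same argument
yields the version for $\pcf(\ga)$ and the localization theorem. The theorems
are Shelah's, and only the proof is offered as new.

Recall the following.

\begin{definition}
Gothic letters denote sets of infinite regular cardinals.

\noindent
1) $\ga$ is \emph{progressive} if $|\ga|<\mu$ for all $\mu\in\ga$.

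\noindent
2) $\pcf(\ga)=\{\cf(\prod\ga/D):D$ an ultrafilter on $\ga\}$. Thus
$\pcf(\ga\cup\gb)=\pcf(\ga)\cup\pcf(\gb)$, no member of $\pcf(\ga)$ is below
$\min(\ga)$, and $\ga\subseteq\pcf(\ga)$, with equality for finite $\ga$.

\noindent
3) The ideals $J_{<\lambda}[\ga]$, $J_{\le\lambda}[\ga]$ and
$J_{=\lambda}[\ga]$ consist of those $\gb\subseteq\ga$ for which,
respectively, $\pcf(\gb)\subseteq\lambda$, $\pcf(\gb)\subseteq\lambda+1$ and
$\lambda\notin\pcf(\gb)$.

\noindent
4) $\gb\subseteq\ga$ is a \emph{generator} for $\lambda$ if
$J_{\le\lambda}[\ga]=J_{<\lambda}[\ga]+\gb$.

\noindent
5) $\langle\gb_\lambda:\lambda\in\ga\rangle$ is a \emph{generating sequence}
if each $\gb_\lambda$ is a generator for $\lambda$. It is \emph{smooth} if
$\mu\in\gb_\lambda$ implies $\gb_\mu\subseteq\gb_\lambda$, and \emph{closed}
if $\gb_\lambda=\ga\cap\pcf(\gb_\lambda)$ for all $\lambda\in\ga$.
\end{definition}

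The earlier proofs also start from the next facts; see \cite{g} or
\cite[\S\S3--4]{AM}.

\begin{fact}\label{basic}
Let $\ga\ne\emptyset$ be progressive.
\begin{enumerate}
\item[(A)] $\pcf(\ga)$ has a largest member. For every cardinal $\lambda$,
any $\lambda$ members of $\prod\ga$ have a common strict upper bound in
$\prod\ga$ modulo $J_{\le\lambda}[\ga]$.
\item[(B)] If $\gb\subseteq\pcf(\ga)$ is progressive, then
$\pcf(\gb)\subseteq\pcf(\ga)$.
\item[(C)] Each $\lambda\in\pcf(\ga)$ has a generator. A set
$\gb\subseteq\ga$ is one iff $\gb\in J_{\le\lambda}[\ga]$ and
$\lambda\notin\pcf(\ga\setminus\gb)$.
\item[(D)] Each $\lambda\in\pcf(\ga)$ has a \emph{scale}, that is, a sequence
$\langle f_\alpha:\alpha<\lambda\rangle$ which is increasing and cofinal in
$\prod\ga$ modulo $J_{=\lambda}[\ga]$.
\end{enumerate}
\end{fact}

\section{Smooth closed generating sequences}

\begin{theorem}\label{main}
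Every progressive $\ga$ has a smooth closed generating sequence
$\langle\gb_\lambda:\lambda\in\ga\rangle$. It can be chosen so that, in
addition,
\begin{enumerate}
\item[$\oplus$] $\max\pcf\bigl(\bigcup_{\lambda\in\gc}\gb_\lambda\bigr)
=\max\pcf(\gc)$ for every non-empty $\gc\subseteq\ga$.
\end{enumerate}
\end{theorem}

We work with a chain of models, and ask which values of its characteristic
function can be computed from which.

\begin{definition}\label{setting}
Let $\kappa$ be regular uncountable and $\chi$ large enough. Fix an
increasing continuous chain $\bar N=\langle N_i:i<\kappa\rangle$ of
elementary submodels of $(\mathscr H(\chi),\in,<^*)$, where $<^*$ is a well
ordering, such that $\kappa\in N_0$, $|N_i|<\kappa$, $N_i\cap\kappa\in\kappa$
and $\bar N\restriction(i+1)\in N_{i+1}$. Put $N=\bigcup_{i<\kappa}N_i$.

\noindent
1) For regular $\mu\in N$ above $\kappa$, let $\Ch_i(\mu)=\sup(N_i\cap\mu)$
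and $\Ch(\mu)=\sup(N\cap\mu)$.

\noindent
2) For two such cardinals, $\lambda\dt\mu$ means that
\[
h(\Ch(\lambda))=\Ch(\mu)\quad\text{for some }h:\lambda\to\mu
\text{ belonging to }N.
\]

\noindent
3) A non-empty set $\ga$ is \emph{small} if $\ga\in N$ and
$|\ga|<\kappa<\min(\ga)$. For small $\ga$ and $\lambda\in N\cap\pcf(\ga)$,
let $\langle f^\lambda_\alpha:\alpha<\lambda\rangle$ be the $<^*$-first
scale, and for $i<j<\kappa$ let
\[
\fe_\lambda=\{\mu\in\ga:\lambda\dt\mu\},\qquad
\gd^{i,j}_\lambda=\{\mu\in\ga:\Ch_i(\mu)<f^\lambda_{\Ch_j(\lambda)}(\mu)\}.
\]

\noindent
4) Given $\ga$ and $R\subseteq\ga\times\ga$, call $x\subseteq\ga$
\emph{$R$-closed} if it includes both $\ga\cap\pcf(x)$ and
$R[x]=\{\mu:(\exists\lambda\in x)\,(\lambda,\mu)\in R\}$. Intersections of
$R$-closed sets are $R$-closed, so each $\gc\subseteq\ga$ has a least
$R$-closed superset $\cl_R(\gc)$.
\end{definition}

\begin{observation}\label{obs}
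1) If $x\in N_i$ and $|x|<\kappa$, then $x\subseteq N_i$.

\noindent
2) If $\mu\in N_i$ is regular and above $\kappa$, then
$\langle\Ch_j(\mu):i\le j<\kappa\rangle$ is a strictly increasing continuous
sequence of members of $N$, with limit $\Ch(\mu)<\mu$.

\noindent
3) The relation $\dt$ is transitive.
\end{observation}

\begin{proof}
For (1), $|x|\in N_i\cap\kappa$, so $|x|\subseteq N_i$. For (2),
$\Ch_j(\mu)\in N_{j+1}\cap\mu$. For (3), compose the two functions.
\end{proof}

\begin{claim}\label{gen}
Let $\ga$ be small and $\lambda\in N\cap\pcf(\ga)$. Then $\fe_\lambda$ is a
generator for $\lambda$. More precisely:

\noindent
1) $\fe_\lambda\in J_{\le\lambda}[\ga]$.

\noindent
2) There is a club $E_\lambda$ of $\kappa$ such that
$\gd^{i,j}_\lambda\subseteq\fe_\lambda$ and
$\lambda\notin\pcf(\ga\setminus\gd^{i,j}_\lambda)$ for all $i<j$ in
$E_\lambda$.
\end{claim}

\begin{proof}
Write $\delta=\Ch(\lambda)$.

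\noindent
1) As $|\ga|<\kappa$, a single $N_i$ contains a witness to $\lambda\dt\mu$
for every $\mu\in\fe_\lambda$. For $\alpha<\lambda$ define
$g_\alpha\in\prod\ga$ by
\[
g_\alpha(\mu)=\sup\{h(\alpha):h\in N_i,\ h:\lambda\to\mu\}.
\]
The sequence of the $g_\alpha$ is in $N$, so by \ref{basic}(A) it has a bound
$g\in N\cap\prod\ga$ modulo $J_{\le\lambda}[\ga]$. For $\mu\in\fe_\lambda$ we
have $g(\mu)<\Ch(\mu)\le g_\delta(\mu)$. Hence
$\fe_\lambda\in J_{\le\lambda}[\ga]$.

\noindent
2) For $\mu\in\ga$ define $h_\mu:\lambda\to\mu$ by
\[
h_\mu(\gamma)=\min\Bigl\{\sup_{\alpha\in C}f^\lambda_\alpha(\mu):
C\text{ a club of }\gamma\Bigr\}
\]
if $\cf(\gamma)=\kappa$, and $h_\mu(\gamma)=0$ otherwise. Then $h_\mu\in N$.
Let the club $C_\mu$ attain the minimum for $\gamma=\delta$. The set $E$ of
all $j<\kappa$ with $\ga,\lambda\in N_j$ and
$\Ch_j(\lambda)\in\bigcap_{\mu\in\ga}C_\mu$ is a club of $\kappa$. Since
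$\{\Ch_j(\lambda):j\in E\}$ is a club of $\delta$ inside $C_\mu\cap N$,
\[
h_\mu(\delta)=\sup_{j\in E}f^\lambda_{\Ch_j(\lambda)}(\mu)\le\Ch(\mu).
\]
If $\mu\in\ga\setminus\fe_\lambda$, the inequality is strict by the
definition of $\dt$. So there is an end segment $E_\lambda$ of $E$ such that
$h_\mu(\delta)\le\Ch_i(\mu)$ for all these $\mu$ and all $i\in E_\lambda$.
For $i<j$ in $E_\lambda$ the display now gives
$\gd^{i,j}_\lambda\subseteq\fe_\lambda$.

Finally, $\Ch_i\restriction\ga\in N_j\cap\prod\ga$. Modulo
$J_{=\lambda}[\ga]$ this function is therefore below $f^\lambda_\alpha$ for
some $\alpha\in N_j\cap\lambda$, and hence below
$f^\lambda_{\Ch_j(\lambda)}$. That is,
$\lambda\notin\pcf(\ga\setminus\gd^{i,j}_\lambda)$.
\end{proof}

\begin{claim}\label{closure}
Let $\ga$ be small, and let $R\in N$ be a relation on $\ga$ which is included
in $\dt$. Then $\max\pcf(\cl_R(\gc))=\max\pcf(\gc)$ for every non-empty
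$\gc\subseteq\ga$.
\end{claim}

\begin{proof}
Otherwise take a counterexample $\gc$ with $\lambda=\max\pcf(\gc)$ least.
This $\lambda$ is definable from $\ga$ and $R$, so
$\lambda\in N\cap\pcf(\ga)$ and \ref{gen} applies to it. Let
\[
y=\bigl(\gc\cup(\ga\cap\pcf(\fe_\lambda))\bigr)\setminus\fe_\lambda .
\]
The union is in $J_{\le\lambda}[\ga]$ by \ref{basic}(B), and we have removed
a generator from it, so $y\in J_{<\lambda}[\ga]$. By the minimality of
$\lambda$, also $\cl_R(y)\in J_{<\lambda}[\ga]$ (note that
$\cl_R(\emptyset)=\emptyset$).

Now $R[\fe_\lambda]\subseteq\fe_\lambda$ because $\dt$ is transitive, and
$\ga\cap\pcf(\fe_\lambda)\subseteq\fe_\lambda\cup y$. Therefore
$\fe_\lambda\cup\cl_R(y)$ is $R$-closed. It includes $\gc$ and belongs to
$J_{\le\lambda}[\ga]$, contrary to the choice of $\gc$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
For finite $\ga$ take $\gb_\lambda=\{\lambda\}$. Otherwise let
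$\kappa=|\ga|^+$. If $\kappa\in\ga$, put $\gb_\kappa=\{\kappa\}$ and deal
with $\ga\setminus\{\kappa\}$; so assume $\kappa<\min(\ga)$. Take $\bar N$
with $\ga\in N_0$, pick $i<j$ in $\bigcap_{\lambda\in\ga}E_\lambda$, and let
\[
R=\{(\lambda,\mu):\lambda\in\ga,\ \mu\in\gd^{i,j}_\lambda\},\qquad
\gb_\lambda=\cl_R(\{\lambda\}).
\]
This sequence is smooth and closed by the definition of $\cl_R$. The relation
$R$ is definable from $\ga,N_i,N_j$, so it is in $N$, and it is included in
$\dt$ by \ref{gen}(2). As
$\gc\subseteq\bigcup_{\lambda\in\gc}\gb_\lambda\subseteq\cl_R(\gc)$, Claim
\ref{closure} gives $\oplus$, and in particular
$\gb_\lambda\in J_{\le\lambda}[\ga]$. As
$\gd^{i,j}_\lambda\subseteq\gb_\lambda$, we have
$\lambda\notin\pcf(\ga\setminus\gb_\lambda)$. So $\gb_\lambda$ is a
generator.
\end{proof}

\begin{discussion}\label{compare}
1) The chain, the sets $\gd^{i,j}_\lambda$, the minimum over clubs and the
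plan of closing these sets off are taken from \cite[2.1]{E69}. Our
\ref{gen}(2) rearranges $(*)_3$--$(*)_6$ there, and the bounding argument of
\ref{gen}(1) also ends that proof.

The saving is in showing that the closure stays in $J_{\le\lambda}[\ga]$. In
\cite{E69} the closure is built in $|\ga|^+$ stages. A second recursion, with
three cases at each successor stage, extends all the scales to the growing
sets. A further induction then shows that the extended scales still compute
$\Ch$. Here Claim \ref{closure} replaces all three, and the scales need no
continuity property.

\noindent
2) The proof of Abraham and Magidor \cite[\S6]{AM} gives smoothness, without
closedness, by composing specially prepared scales along finite paths. The
relation $\dt$ abstracts this idea: once every function in $N$ is allowed,
there are no paths to keep track of. For smoothness alone, \ref{obs}(3) and
\ref{gen} already show that
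$\langle\fe_\lambda:\lambda\in N\cap\pcf(\ga)\rangle$ is a transitive system
of generators.

\noindent
3) When $\ga=\pcf(\ga)$, it is known that closedness can be added to
smoothness by induction on $\lambda$, covering
$\pcf(\gb_\lambda)\setminus\gb_\lambda$ by finitely many earlier generators;
compare \cite[I, 3.8]{g} and \cite[\S6]{BM}. Claim \ref{closure} is a
relative of that induction. It does not need the smaller cardinals to lie in
$\ga$, because the least failure lies in $N$.

\noindent
4) For countable $\ga$ with $2^{\aleph_0}<\min(\ga)$, Golshani
\cite[\S2(A)]{Go} replaces generators by ``supports''. These consist of the
coordinates at which the supremum of a suitably closed set is forced by its
supremum at $\lambda$, so they are close in spirit to the $\fe_\lambda$. His
closure operation uses the arithmetic assumption, and he does not aim at
\ref{main}.
\end{discussion}

\section{Generating sequences along the chain}

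Theorem \ref{main} applies to $\pcf(\ga)$ itself when that set is
progressive. The next two claims are the replacement for the general case
given in \cite[2.4, 2.5]{E69}; see \cite[\S2]{Ei} for a use of them.

For regular $\theta$ and progressive $\gc$, let $\pcf_\theta(\gc)$ be the set
of true cofinalities of $\prod\gc$ modulo proper $\theta$-complete ideals.
Thus $\pcf_{\aleph_0}=\pcf$. By \ref{basic}(D), a proper ideal gives true
cofinality $\lambda$ iff it includes $J_{=\lambda}[\gc]$. Hence
\begin{enumerate}
\item[$\boxtimes$] $\lambda\notin\pcf_\theta(\gc)$ iff $\gc$ is the union of
fewer than $\theta$ sets whose pcf omits $\lambda$.
\end{enumerate}

\begin{claim}\label{chain}
Let $\kappa,\bar N$ be as in \ref{setting}, let $\ga\in N_0$ be small, and
let $\sigma$ be an infinite ordinal with $|\sigma|^+<\kappa$. There are a
strictly increasing continuous sequence
$\langle i_\beta:\beta\le\sigma\rangle$ in $\kappa$ and, writing
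$\ga_\beta=N_{i_\beta}\cap\pcf(\ga)$, sequences
$\bar\gb^\beta=\langle\gb^\beta_\lambda:\lambda\in\ga_\beta\rangle$, such
that for all $\beta\le\sigma$:
\begin{enumerate}
\item[(a)] $\bar\gb^\beta$ is a smooth closed generating sequence for
$\ga_\beta$ satisfying $\oplus$;
\item[(b)] $\langle(i_\gamma,\bar\gb^\gamma):\gamma\le\beta\rangle$ is in
$N_{i_{\beta+1}}$ if $\beta<\sigma$, and in $N_{i_\sigma+1}$ if
$\beta=\sigma$;
\item[(c)] $\gb^\gamma_\lambda\subseteq\gb^\beta_\lambda$ for $\gamma<\beta$
and $\lambda\in\ga_\gamma$;
\item[(d)] if $\gc\subseteq\ga_\beta$, $\theta$ is regular and
$\gc,\theta\in N_{i_\beta}$, then
$\gc\subseteq\bigcup_{\lambda\in\gu}\gb^\beta_\lambda$ for some
$\gu\in N_{i_\beta}$ with $\gu\subseteq\ga_\beta\cap\pcf_\theta(\gc)$ and
$|\gu|<\theta$.
\end{enumerate}
\end{claim}

\begin{claim}\label{cont}
To the demands of \ref{chain} one may add:
\begin{enumerate}
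\item[(e)] if $\delta\le\sigma$ is a limit ordinal and $\cf(\delta)>|\ga|$,
then $\gb^\delta_\lambda=\bigcup\{\gb^\beta_\lambda:\beta<\delta,\
\lambda\in\ga_\beta\}$ for all $\lambda\in\ga_\delta$.
\end{enumerate}
\end{claim}

\begin{remark}
1) Clauses (d)--(g) of \cite[2.4]{E69} are in our (a), clause (i) is our (c),
and (h), (h)$^+$ follow from our (d) at $\beta+1$. The unions
$\bigcup_{\beta<\sigma}\gb^\beta_\lambda$ of \cite[2.5]{E69} are smooth by
(a) and (c). If $\cf(\sigma)>|\ga|$, they equal $\gb^\sigma_\lambda$ by (e),
so (a) and (d) apply to them.

\noindent
2) When $\kappa$ is the successor of a regular cardinal, \cite[2.4(b)]{E69}
notes that choosing the indices from a suitable partial square puts
$\langle i_\gamma:\gamma\le\beta\rangle$ into $N_{i_\beta+1}$. We do not
reprove the existence of such squares. They affect only the choice of the
$j_\xi$ below, and our construction works unchanged with that choice.
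\end{remark}

Before proving these claims we deduce localization,
\cite[2.7(2), 2.9(2)]{E69}, from \ref{chain}. It will be used for \ref{cont}.

\begin{claim}\label{loc}
Let $\theta$ be regular, let $\ga$ and $\gc\subseteq\pcf_\theta(\ga)$ be
progressive, and let $\lambda\in\pcf_\theta(\gc)$. Then
$\lambda\in\pcf_\theta(\gc')$ for some $\gc'\subseteq\gc$ with
$|\gc'|\le|\ga|$.
\end{claim}

\begin{proof}
We may assume $\lambda\notin\gc$, so $\ga$ is infinite. Let
$\kappa=|\ga|^{+3}$. After deleting at most three cardinals from $\ga$ and
$\gc$ we have $\kappa<\min(\ga)$. After replacing $\gc$ by a generator we
have $\lambda=\max\pcf(\gc)$.

Apply \ref{chain} with $\sigma=|\ga|^+$ and $\ga,\gc\in N_0$. The sets
\[
x_\beta=\ga\cap\bigcup\{\gb^\beta_\mu:\mu\in\gc\cap\ga_\beta\}
\]
increase with $\beta$, so $x_\beta=x_{\beta+1}$ for some $\beta<\sigma$. Call
this set $x$. No member of $\gc\cap N_{i_{\beta+1}}$ is in
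$\pcf(\ga\setminus x)$, by (a). As $x\in N_{i_{\beta+1}}$ by (b),
elementarity gives $\gc\cap\pcf(\ga\setminus x)=\emptyset$.

Choose $\gc'\subseteq\gc\cap\ga_\beta$ of size at most $|\ga|$ with
$x\subseteq\bigcup_{\mu\in\gc'}\gb^\beta_\mu$, and suppose
$\lambda\notin\pcf_\theta(\gc')$. By $\boxtimes$ and $\oplus$, $x$ is the
union of fewer than $\theta$ sets $y_\varepsilon\in J_{<\lambda}[\ga]$. Since
$\gc\subseteq\pcf_\theta(\ga)\setminus\pcf(\ga\setminus x)$, the sets
$\gc\cap\pcf(y_\varepsilon)$ cover $\gc$, again by $\boxtimes$. They belong
to $J_{<\lambda}[\gc]$ by \ref{basic}(B), contradicting
$\lambda\in\pcf_\theta(\gc)$.
\end{proof}

As in \cite{E69}, the indices come from Shelah's club guessing. The argument
in the second case below is also his; compare \cite[\S4]{351} and
\cite[III, \S2]{g}.

\begin{fact}\label{guess}
Let $\tau$ be an infinite ordinal and $\kappa>|\tau|^+$ regular. There is a
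sequence $\langle\cP_\alpha:\alpha<\kappa\rangle$ with $|\cP_\alpha|<\kappa$
such that in every club $E$ of $\kappa$ there is a strictly increasing
continuous sequence $\langle j_\xi:\xi\le\tau+1\rangle$ with
$\{j_\eta:\eta\le\xi\}\in\cP_{j_{\xi+1}}$ for all $\xi\le\tau$.
\end{fact}

\begin{proof}
Let $\rho=|\tau|^+$.

\smallskip\noindent
\underline{Case 1}: $\rho^+<\kappa$. By \cite[\S1]{420} there is
$\langle C_\delta:\delta\in S\rangle$, with $C_\delta$ a club of $\delta$ of
order type $\rho$, such that every club of $\kappa$ includes some $C_\delta$
and each $\cP_\alpha=\{C_\delta\cap\alpha:\alpha\in\nacc(C_\delta)\}$ has
size less than $\kappa$. Enumerate an initial segment of some
$C_\delta\subseteq E$.

\smallskip\noindent
\underline{Case 2}: $\rho^+=\kappa$. Write each $\alpha<\kappa$ as an
increasing continuous union of sets $x^\alpha_\varepsilon$
($\varepsilon<\rho$) of size less than $\rho$. Call $x\in[\kappa]^{<\rho}$
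coherent if $x\cap\alpha\in\{x^\alpha_\varepsilon:\varepsilon<\rho\}$ for all
$\alpha\in x$. For each $\delta<\kappa$, the set $x^\delta_\varepsilon$ is
coherent for a club of $\varepsilon$. So every member of $[\kappa]^{<\rho}$
has a coherent superset.

There is a club $D$ such that, for every club $E$, some coherent $x$ has
$x\cap D\subseteq E$ and $\otp(x\cap D)\ge\tau+2$. If not, choose decreasing
clubs $D_\varepsilon$ ($\varepsilon<\rho$) with $D_{\varepsilon+1}$ a
counterexample for $D_\varepsilon$, and a coherent $x$ with
$\otp(x\cap\bigcap_\varepsilon D_\varepsilon)\ge\tau+2$. The sets
$x\cap D_\varepsilon$ then strictly decrease, although $|x|<\rho$.

Let $\cP_\alpha$ consist of the closures in $\alpha$ of the sets
$x^\alpha_\varepsilon\cap D$. Given $E$, take $x$ as above and enumerate an
initial segment of the closure of $x\cap D$. This works because each
$j_{\xi+1}$ is in $x$.
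\end{proof}

\begin{proof}[Proof of \ref{chain}]
Let $\tau=\omega^2\cdot\sigma$, and take
$\langle\cP_\alpha:\alpha<\kappa\rangle\in N_{\tau+1}$ as in \ref{guess}. Let
$E_\lambda$ be given by \ref{gen} for $\ga$, and let
$\langle j_\xi:\xi\le\tau+1\rangle$ be given by \ref{guess} for the club
\[
E=\{i\in(\tau,\kappa):i\in E_\lambda\text{ for all }
\lambda\in N_i\cap\pcf(\ga)\}.
\]
Write $M_\xi=N_{j_\xi}$. For $\eta<\tau$ and $\lambda\in M_\eta\cap\pcf(\ga)$
write $\gd^\eta_\lambda=\gd^{j_\eta,j_{\eta+1}}_\lambda\subseteq\ga$.
\begin{enumerate}
\item[$(*)_1$] $\langle M_\eta:\eta\le\xi\rangle$ is in $N$ for $\xi\le\tau$,
and in $M_{\xi+2}$ for $\xi<\tau$.
\end{enumerate}
[Why? For $\alpha=j_{\xi+1}$, the model $N_{\alpha+1}$ contains
$\bar N\restriction(\alpha+1)$ and, by \ref{obs}(1), includes $\cP_\alpha$.]
\begin{enumerate}
\item[$(*)_2$] If $y\subseteq\pcf(\ga)\setminus\pcf(\gd^\eta_\lambda)$ is
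progressive, then $\lambda\notin\pcf(y)$.
\end{enumerate}
[Why? We have $y\subseteq\pcf(\ga\setminus\gd^\eta_\lambda)$; use
\ref{basic}(B) and \ref{gen}(2).]

\smallskip
For $\beta\le\sigma$ put $\xi_\beta=\omega^2\cdot(1+\beta)$,
$i_\beta=j_{\xi_\beta}$ and
\[
R_\beta=\{(\lambda,\mu):\lambda\in M_\eta\cap\pcf(\ga)\text{ and }
\mu\in\gd^\eta_\lambda\text{ for some }\eta<\xi_\beta\}.
\]
Let $\gb^\beta_\lambda=\cl_{R_\beta}(\{\lambda\})$, computed in $\ga_\beta$.
Directly from this definition,
\begin{enumerate}
\item[$(*)_3$] $\ga_\beta\cap\pcf(\gd^\eta_\lambda)\subseteq\gb^\beta_\lambda$
whenever $\eta<\xi_\beta$ and $\lambda\in M_\eta\cap\pcf(\ga)$.
\end{enumerate}

\noindent
\underline{Clause (a)}: The set $\ga_\beta$ is small, $R_\beta\in N$ by
$(*)_1$, and $R_\beta$ is included in $\dt$. So \ref{closure}, applied to
$\ga_\beta$, gives $\oplus$. Smoothness and closedness hold by definition.
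Each $\lambda\in\ga_\beta$ lies in some $M_\eta$ with $\eta<\xi_\beta$, so
$\lambda\notin\pcf(\ga_\beta\setminus\gb^\beta_\lambda)$ by $(*)_2$ and
$(*)_3$.

\smallskip\noindent
\underline{Clause (c)}: The set $\gb^\beta_\lambda\cap\ga_\gamma$ contains
$\lambda$ and is $R_\gamma$-closed in $\ga_\gamma$.

\smallskip\noindent
\underline{Clause (d)}: We follow the tree argument of \cite{E69}. If
$\theta>|\gc|$, take $\gu=\gc$. Otherwise $\theta<\kappa$. Fix
$\xi<\xi_\beta$ with $\gc,\theta\in M_\xi$; then $\xi+\omega+2<\xi_\beta$. We
define families $\cY_n\in M_{\xi+2n}$ of fewer than $\theta$ non-empty
subsets of $\gc$, starting with $\cY_0=\{\gc\}$. Let $y\in\cY_n$ and
$\lambda=\max\pcf(y)$, so $\lambda\in M_{\xi+2n}\cap\pcf(\ga)$.
\begin{enumerate}
\item[(i)] If $\lambda\in\pcf_\theta(\gc)$, put $\lambda$ into $\gu$, and
give $y$ the one successor $y\setminus\pcf(\gd^{\xi+2n}_\lambda)$.
\item[(ii)] If not, take the $<^*$-first partition of $y$ into fewer than
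$\theta$ sets whose pcf omits $\lambda$, which exists by $\boxtimes$. Its
pieces are the successors of $y$.
\end{enumerate}
The non-empty successors form $\cY_{n+1}$. This family is definable from
$\ga,\gc,\theta,\cY_n$, $M_{\xi+2n}$ and $M_{\xi+2n+1}$, so it is in
$M_{\xi+2n+2}$.

Passing to a successor lowers $\max\pcf$, in case (i) by $(*)_2$. So the tree
has no infinite branch, and each member of $\gc$ is removed at some step of
type (i). By $(*)_3$ it then lies in $\gb^\beta_\lambda$ for some
$\lambda\in\gu$. We have $|\gu|<\theta$, by regularity if $\theta>\aleph_0$
and by K\"onig's lemma if $\theta=\aleph_0$. Lastly, $\gu$ is definable from
$\ga,\gc,\theta$ and $\langle M_{\xi+n}:n<\omega\rangle$, so
$\gu\in M_{\xi+\omega+2}\subseteq N_{i_\beta}$.

\smallskip\noindent
\underline{Clause (b)}: For $\beta<\sigma$ the sequence is definable from
$\ga$ and $\langle M_\eta:\eta\le\xi_\beta\rangle$, so $(*)_1$ applies. For
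$\beta=\sigma$, consider the statement that there is a system with last index
$i_\sigma$ and all the properties proved so far. Its parameters $\ga$,
$\sigma$ and $\bar N\restriction(i_\sigma+1)$ are in $N_{i_\sigma+1}$. So
that model contains such a system, and we use this one.
\end{proof}

\begin{proof}[Proof of \ref{cont}]
Consider the sets $\gb^\beta_\lambda=\cl_{R_\beta}(\{\lambda\})$ above, and
let $x$ be the union in (e). By (c), $x\subseteq\gb^\delta_\lambda$. As
$R_\delta=\bigcup_{\beta<\delta}R_\beta$, we have $R_\delta[x]\subseteq x$.
If $\mu\in\ga_\delta\cap\pcf(x)$, then \ref{loc} and $\cf(\delta)>|\ga|$ give
$\beta<\delta$ with
$\mu\in\ga_\beta\cap\pcf(\gb^\beta_\lambda)\subseteq x$. Thus $x$ is
$R_\delta$-closed, and $x=\gb^\delta_\lambda$. Now include (e) in the
statement reflected at the end of the preceding proof.
\end{proof}

\end{document}
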